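\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Proudman--Johnson and $r$-Hunter--Saxton equations]{A short proof of the geodesic description of the generalized Proudman--Johnson and $r$-Hunter--Saxton equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Lu and Maor showed that the $r$-Hunter--Saxton equation on the real line is the geodesic equation of a right-invariant Finsler metric, that it is formally equivalent to a generalized Proudman--Johnson equation, and that it is incompatible with decay at both ends of the line. We derive all three facts from one condition on the flow $\vp$: the function $\vp_x^{1/r}$ is affine in time. The proof consists of convexity and the chain rule. It computes no first variation and never divides by $|u_x|^{r-2}$, so the formal equivalence becomes an equality of solution sets. The isometry theorems and the solution formula follow in a few more lines.
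\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Arnold~\cite{Arn} showed that ideal incompressible flows are geodesics on a group of diffeomorphisms, and many one-dimensional models are now understood in the same way. One of them is the Hunter--Saxton equation~\cite{HS}, which belongs to the right-invariant homogeneous $H^1$-metric~\cite{KM,Len,BBM}.

This article concerns two extensions of that equation. For $1<r<\infty$ let
\[
J(z)=|z|^{r-2}z,\qquad J(0)=0,
\]
which is a homeomorphism of $\RR$. The $r$-Hunter--Saxton equation ($r$-HS) of Cotter, Deasy and Pryer~\cite{CDP} is
\begin{equation}\label{eq:HS}
p_{xt}+p_xu_x+(p_xu)_x=0,\qquad p=J(u_x).
\end{equation}
The generalized inviscid Proudman--Johnson equation ($\lambda$-PJ), which goes back to Okamoto and Zhu~\cite{OZ}, is
\begin{equation}\label{eq:PJ}
u_{txx}+(1+2\lambda)u_xu_{xx}+uu_{xxx}=0 .
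\end{equation}

The main theorem of Bauer, Lu and Maor~\cite[Theorem~2.1.1]{BLM} has three parts. It finds the geodesic equation of the right-invariant $\dot W^{1,r}$-metric on a group $\Diff_{-\infty}(\RR)$, and shows that its Eulerian form is~\eqref{eq:HS}. It shows that \eqref{eq:HS} is formally equivalent to \eqref{eq:PJ} with $\lambda=1/r$. Finally, it shows that these equations do not exist on the subgroup of diffeomorphisms that approach the identity at both ends. The same paper then solves the equations by a separate argument, based on the map $\vp\mapsto\vp_x^{1/r}$.

Later treatments, on spaces of densities, also obtain the geodesic equation from the first variation~\cite{BLLM,Lu}, or from the Christoffel symbols of an auxiliary Riemannian metric~\cite{BLeM}. See \cite{KMM} for a survey.

\subsection*{Contributions of the article}

We prove the theorem by comparing each of its assertions with the condition
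\[
f:=r\vp_x^{1/r}\quad\text{is affine in }t.
\]
\begin{itemize}
\item Geodesics satisfy this condition by Jensen's inequality in $t$, applied at each fixed $x$. This replaces the first variation and the integration by parts, whose integrand need not be $C^1$.
\item The $\lambda$-PJ equation says that $f_t$ does not depend on $t$, and the $r$-HS equation says that $J(f_t)$ does not depend on $t$. They are equivalent \emph{because $J$ is injective}. This replaces the division by $|u_x|^{r-2}$, which is the reason the equivalence in~\cite{BLM} is only formal, and the appeal to \cite[Proposition~2.2]{CDP}.
\item The equations do not exist on the subgroup because $z\mapsto z^r$ is strictly convex. This replaces the nonlocal form of the equation and the study of its terms at infinity.
\end{itemize}
The result is Theorem~\ref{thm:main}, which gives every implication in both directions. Its proof also shows that geodesics minimize length and determines them explicitly. Thus one argument does the work of the two in~\cite{BLM}, and the other principal theorems of that paper need only a few further lines (Sections~\ref{sec:iso}, \ref{sec:formula} and~\ref{sec:per}).

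The ingredients have the following origins. The root map and the identity~\eqref{eq:speed} below are due to Lenells~\cite{Len} and Bauer, Bruveris and Michor~\cite{BBM} for $r=2$. For general $r$ they are in \cite{BLM}, together with the fact that straight lines give the geodesics; related transformations appear in \cite{GP,SS}. The resulting formula for $\vp_x$ was found along characteristics in \cite[Section~3]{CDP}. Our use of Jensen's inequality is the standard argument for strictly convex norms, localized in $x$. The shift at infinity is taken from \cite[Section~4]{BBM}, where it is computed explicitly for $r=2$, and \cite{BLM} mentions that non-existence can also be read off from the solution formula. What we add is the reading of the two equations as the conservation of $f_t$ and of $J(f_t)$, and the reduction of the whole theorem to the affine condition. Apart from the functional setting, no result of these papers is used.

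\section{The non-periodic case}

We first fix the setting and prove the main theorem. We then deduce the isometry theorem and the solution formula. Throughout, $\lambda=1/r$.

\subsection{Diffeomorphisms of the line and the $r$-HS ($\lambda$-PJ) equation}

Let $W^{\infty,1}(\RR)$ be the space of smooth functions that are integrable together with all their derivatives. Following~\cite{BBM,BLM}, we consider the Lie groups
\begin{align*}
\Diff_{-\infty}(\RR)&=\Big\{\vp:\ \vp_x>0,\ \vp_x-1\in W^{\infty,1}(\RR),\ \lim_{x\to-\infty}(\vp(x)-x)=0\Big\},\\
\Diff(\RR)&=\big\{\vp:\ \vp_x>0,\ \vp-\id\in W^{\infty,1}(\RR)\big\}.
\end{align*}
Their Lie algebras are $\mathfrak g_{-\infty}=\{u: u'\in W^{\infty,1}(\RR),\ u(-\infty)=0\}$ and $W^{\infty,1}(\RR)$.

As in \cite[Section~2.4]{BBM}, a smooth curve in $W^{\infty,1}(\RR)$ is a smooth function $g(t,x)$ such that each norm $\|\partial_t^j\partial_x^kg(t,\cdot)\|_{L^1}$ is locally bounded in $t$. A \emph{path} in $\Diff_{-\infty}(\RR)$ is a family $\vp(t)$, with $t$ in an interval, for which $\vp_x-1$ is such a curve. Since $\|g\|_{L^\infty}\le\|g_x\|_{L^1}$, all derivatives of $\vp_x$ are then bounded, and $\vp_x$ is bounded above and away from zero, locally uniformly in $t$. We write
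\[
u=\vp_t\circ\vp^{-1},\qquad w=\frac{\vp_{tx}}{\vp_x}=u_x\circ\vp .
\]
The Eulerian velocity $u$ is smooth, and
\begin{equation}\label{eq:decay}
u,\ u_x\ \text{ are bounded locally uniformly in $t$, and tend to $0$ as $x\to-\infty$.}
\end{equation}

The right-invariant $\dot W^{1,r}$-metric and the length of a path are given by
\[
F_\vp(\vp_t)=\|u_x\|_{L^r},\qquad L(\vp)=\int F_\vp(\vp_t)\,dt .
\]
As in~\cite{BLM}, a \emph{geodesic} is a path of constant speed that locally minimizes $L$. Here ``locally'' may refer to short subarcs, to nearby competitors, or to both; the proof covers each reading. Since $J(u_x)$ need not be differentiable, its derivatives are taken in the sense of distributions. All products in \eqref{eq:HS} are defined, because $u$ is smooth.

\begin{thm}\label{thm:main}
Let $r\in(1,\infty)$ and $\lambda=1/r$. For a path $\vp$ in $\Diff_{-\infty}(\RR)$ the following are equivalent:
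\begin{enumerate}
\item[(a)] $\vp$ is a geodesic of $F$;
\item[(b)] $w=\vp_{tx}/\vp_x$ satisfies
\begin{equation}\label{eq:Lag}
r\,\partial_t\big(|w|^{r-2}w\big)+(r-1)|w|^r=0;
\end{equation}
\item[(c)] $u$ solves the $r$-HS equation \eqref{eq:HS};
\item[(d)] $u$ solves the $\lambda$-PJ equation \eqref{eq:PJ};
\item[(e)] $f=r\vp_x^{\lambda}$ is affine in $t$ for every $x$.
\end{enumerate}
These equations do not exist on $\Diff(\RR)$. More precisely, a non-constant solution has $\vp(t)\in\Diff(\RR)$ for at most two values of $t$, and $u(t)\in W^{\infty,1}(\RR)$ for at most one.
\end{thm}

\begin{proof}
Since $f_t=\vp_x^\lambda w$, a change of variables gives
\begin{equation}\label{eq:speed}
F_\vp(\vp_t)^r=\int_\RR|w|^r\vp_x\,dx=\int_\RR|f_t|^r\,dx .
\end{equation}

\emph{Step 1: {\rm(a)} is equivalent to {\rm(e)}.}
Consider any compact subarc, with time rescaled to $[0,1]$. By \eqref{eq:speed} and the triangle inequality, every path with the same endpoints has length at least $\|f(1)-f(0)\|_{L^r}$. If (e) holds, then $\vp$ has constant speed and exactly this length, so it is a shortest path.

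Conversely, let $\vp$ have constant speed, suppose that $f_{tt}(t_0,x_0)\ne0$, and take an arbitrarily short subarc containing $t_0$. Let $\ell=(1-t)f(0)+tf(1)$. Jensen's inequality for the strictly convex function $|\cdot|^r$ shows that the continuous function
\[
\delta(x)=\int_0^1\big(|f_t|^r-|\ell_t|^r\big)\,dt
\]
is non-negative, and positive at $x_0$. Choose $\chi\in C_c^\infty(\RR;[0,1])$ with $\chi(x_0)=1$, and for $0<\ve\le1$ set
\[
f^\ve=(1-\ve\chi)f+\ve\chi\ell>0,\qquad
\vp^\ve=\vp+\int_{-\infty}^x\big((f^\ve/r)^r-(f/r)^r\big)\,dy .
\]
The integrand is smooth, is supported in $\operatorname{supp}\chi$, and vanishes for $t=0,1$. So $\vp^\ve$ is a path with the same endpoints, which tends to $\vp$ as $\ve\to0$. By H\"older's inequality, convexity and the constant speed of $\vp$,
\begin{equation}\label{eq:gain}
L(\vp^\ve)^r\le\iint|f^\ve_t|^r\le\iint|f_t|^r-\ve\int_\RR\chi\delta
= L(\vp)^r-\ve\int_\RR\chi\delta .
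\end{equation}
Hence $\vp$ is not a geodesic.

\emph{Step 2: {\rm(b)}, {\rm(c)} and {\rm(d)} are equivalent to {\rm(e)}.}
Put $p=J(u_x)$. As $J$ is injective, (e) holds if and only if one, and then each, of
\[
f_t=\vp_x^{\lambda}\,(u_x\circ\vp),\qquad J(f_t)=\vp_x^{1-\lambda}\,(p\circ\vp)
\]
is independent of $t$. With $T_sg:=g_t+ug_x+su_xg$, the chain rule gives
\begin{equation}\label{eq:chain}
\vp_x^{-s}\,\partial_t\big(\vp_x^s\,(g\circ\vp)\big)=\partial_t(g\circ\vp)+sw\,(g\circ\vp)=(T_sg)\circ\vp .
\end{equation}
For continuous $g$ this holds in distributions, since $(t,x)\mapsto(t,\vp(t,x))$ is a smooth change of coordinates. Therefore
\[
\text{(e)}\iff T_\lambda u_x=0\iff T_{1-\lambda}\,p=0\iff\text{(b)},
\]
where the last equivalence is the second equality in \eqref{eq:chain}.

The left side of \eqref{eq:PJ} is $\partial_xT_\lambda u_x$. The left side of \eqref{eq:HS} is $\partial_xT_{1-\lambda}\,p$: indeed $u_xp=|u_x|^r$ gives $\lambda(u_xp)_x=u_{xx}p$, and so $(1-\lambda)(u_xp)_x=u_xp_x$. It remains to see that no constant of integration appears. Let $g$ be $u_x$ or $p$. If $\partial_xT_sg=0$, then
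\[
T_sg=g_t+(ug)_x+(s-1)u_xg
\]
is invariant under translations in $x$. By \eqref{eq:decay} and dominated convergence, its translates $(T_sg)(t,x-n)$ tend to zero in distributions as $n\to\infty$. Thus $T_sg=0$.

\emph{Step 3: non-existence on $\Diff(\RR)$.}
The shift at infinity is
\[
S(t)=\lim_{x\to\infty}\big(\vp(t,x)-x\big)=\int_\RR\big((f/r)^r-1\big)\,dx ,
\]
and $S'(t)=\int_\RR\vp_{tx}\,dx=\lim_{x\to\infty}u(t,x)$. If (e) holds and $\vp$ is not constant, the integrand is convex in $t$, and strictly so for $x$ in the non-empty open set $\{f_t\ne0\}$. Hence $S$ is strictly convex, so $S$ has at most two zeros and $S'$ has at most one. But $\vp(t)\in\Diff(\RR)$ requires $S(t)=0$, and $u(t)\in W^{\infty,1}(\RR)$ requires $S'(t)=0$.
\end{proof}

\begin{rem}
In \cite{BLM}, formal equivalence means that one passes from \eqref{eq:HS} to \eqref{eq:PJ} by an integration, a division by $|u_x|^{r-2}$ and a differentiation. In our notation this is the identity $T_{1-\lambda}\,p=(r-1)|u_x|^{r-2}\,T_\lambda u_x$ on $\{u_x\neq0\}$, which follows from $J'(z)=(r-1)|z|^{r-2}$ and $1-\lambda=(r-1)\lambda$. The proof above does not use it, so the zeros of $u_x$ need no attention.
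\end{rem}

\begin{rem}
Step 3 proves non-existence in the sense of \cite{BLM}: a solution with non-zero initial velocity in $W^{\infty,1}(\RR)$ leaves that space immediately. A little more is true. Even if length is compared only with paths in $\Diff(\RR)$, every geodesic in $\Diff(\RR)$ is constant.

To see this, let $\vp$ be a constant speed path in $\Diff(\RR)$ that violates (e), and take $\vp^\ve$ from Step~1. The function $\sigma(t)=\int_\RR(\vp_x^\ve-\vp_x)\,dx$ vanishes at $t=0,1$, and $\sigma,\sigma'=O(\ve)$. Fix a smooth $\theta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and let
\[
\psi(t,x)=\vp^\ve(t,x)-\sigma(t)\,\theta(x/R),\qquad R\ge1 .
\]
Then $\psi-\vp$ has compact support, so for small $\ve$ this is a path in $\Diff(\RR)$ with the same endpoints as $\vp$. Uniformly in $t$ and $R$,
\[
\|\psi_x-\vp^\ve_x\|_{L^\infty}=O(\ve/R),\qquad \|\psi_{tx}-\vp^\ve_{tx}\|_{L^r}=O(\ve R^{\lambda-1}).
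\]
The speed of $\psi$ is $\|\psi_x^{\lambda-1}\psi_{tx}\|_{L^r}$, so $L(\psi)^r=L(\vp^\ve)^r+O(\ve R^{\lambda-1})$. Since $\lambda<1$, for large fixed $R$ the bound \eqref{eq:gain} gives $L(\psi)<L(\vp)$ for all small $\ve$. Geodesics of $\Diff(\RR)$ therefore satisfy (e), and Step~3 applies.
\end{rem}

\subsection{The isometry to a flat space}\label{sec:iso}

So far we have not needed to know the range of the root map. It enters only when geodesics are to be constructed. The following is \cite[Theorem~2.2.1]{BLM}.

\begin{thm}\label{thm:iso}
For $r\in[1,\infty)$, the map $\Phi(\vp)=r(\vp_x^{1/r}-1)$ is an isometric diffeomorphism from $(\Diff_{-\infty}(\RR),F)$ onto the open convex set
\[
\mathcal U=\{g\in W^{\infty,1}(\RR):g>-r\},
\]
equipped with the $L^r$-norm. Its inverse is
\[
\Phi^{-1}(g)(x)=x+\int_{-\infty}^x\Big(\big(1+g(y)/r\big)^r-1\Big)\,dy .
\]
\end{thm}

\begin{proof}
Let $h>-1$ be a smooth curve in $W^{\infty,1}(\RR)$ and let $s\in\RR$. Write $(1+h)^s-1=h\,H(h)$, with $H$ smooth on $(-1,\infty)$. Locally in $t$, the values of $h$ lie in a compact subset of $(-1,\infty)$, so $H(h)$ and all its derivatives are bounded. By the Leibniz rule, $h\,H(h)$ is again a smooth curve in $W^{\infty,1}(\RR)$. The cases $s=1/r$ and $s=r$ show that the two maps in the statement are well defined and preserve smooth curves, that is, they are smooth. They are clearly inverse to each other. The set $\mathcal U$ is open because $\inf g>-r$ for $g\in\mathcal U$ and the supremum norm is continuous. The isometry property is \eqref{eq:speed}, which also holds for $r=1$.
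\end{proof}

\subsection{The solution formula}\label{sec:formula}

Condition (e) solves the initial value problem. This gives \cite[Theorem~2.3.1]{BLM}, with uniqueness for the Lagrangian equation and for both Eulerian equations.

\begin{thm}\label{thm:formula}
Let $r\in(1,\infty)$ and $u_0\in\mathfrak g_{-\infty}$. The unique solution of \eqref{eq:Lag} in $\Diff_{-\infty}(\RR)$ with $\vp(0)=\id$ and $\vp_t(0)=u_0$ is
\begin{equation}\label{eq:formula}
\vp(t,x)=x+\int_{-\infty}^x\Big(\big(1+tu_0'(y)/r\big)^r-1\Big)\,dy .
\end{equation}
Its maximal interval of existence is $I=\{t: tu_0'>-r\text{ on }\RR\}$, and it minimizes length between any two of its points. Its velocity $u=\vp_t\circ\vp^{-1}$ is the only smooth solution of \eqref{eq:HS}, and the only smooth solution of \eqref{eq:PJ}, that satisfies \eqref{eq:decay} and $u(0)=u_0$.
\end{thm}

\begin{proof}
The initial conditions say that $f(0)=r$ and $f_t(0)=u_0'$. So (e) is equivalent to $f=r+tu_0'$, which forces $t\in I$ and \eqref{eq:formula}. Conversely, by Theorem~\ref{thm:iso}, $I$ is an open interval containing $0$, and $\Phi^{-1}(tu_0')$ is a path on it. Minimality was shown in Step~1.

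Now let $u$ be any smooth solution of \eqref{eq:HS} or \eqref{eq:PJ} with \eqref{eq:decay} and $u(0)=u_0$. By \eqref{eq:decay}, its flow $\vp$ is a smooth family of increasing diffeomorphisms of $\RR$, and
\[
\vp(t,x)-x=\int_0^tu(\tau,\vp(\tau,x))\,d\tau\longrightarrow0\qquad\text{as }x\to-\infty .
\]
Step~2 used only the smoothness of the flow and \eqref{eq:decay}. It gives $r\vp_x^\lambda=r+tu_0'$, so $\vp$ is given by \eqref{eq:formula}.
\end{proof}

\section{The periodic case}\label{sec:per}

On the circle the two equations are in general not equivalent; see the correction to \cite{BLM}. The proof of Theorem~\ref{thm:main} shows where the line is needed. On the circle, the competitor in Step~1 need not satisfy $\int\vp^\ve_x\,dx=1$, and there is no decay to remove the constant of integration in Step~2. The identity \eqref{eq:speed} remains valid.

\subsection{The isometry to the sphere}

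Let $S^1=\RR/\mathbb Z$, and let $\Diff_0(S^1)$ be the group of smooth orientation preserving diffeomorphisms that fix $0$. Define $F$ as before, with integration over $S^1$. For completeness we include \cite[Theorem~3.2.1]{BLM}; here the argument is the same as in that paper.

\begin{thm}
For $r\in[1,\infty)$, the map $\vp\mapsto r\vp_x^{1/r}$ is an isometric embedding of $(\Diff_0(S^1),F)$ into $(C^\infty(S^1),L^r)$. Its image is $\{f>0:\|f\|_{L^r}=r\}$, an open subset of the sphere of radius $r$, and its inverse is $f\mapsto\int_0^x(f/r)^r\,dy$.
\end{thm}

\begin{proof}
Differentiation identifies $\Diff_0(S^1)$ with the smooth positive functions of integral one. With $\vp_x=(f/r)^r$, this constraint becomes $\|f\|_{L^r}=r$. The isometry property is \eqref{eq:speed}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn}
V.~I. Arnold.
Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits.
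\emph{Ann. Inst. Fourier} 16 (1966), 319--361.

\bibitem{BBM}
M.~Bauer, M.~Bruveris, and P.~W. Michor.
Homogeneous Sobolev metric of order one on diffeomorphism groups on real line.
\emph{J. Nonlinear Sci.} 24 (2014), 769--808. arXiv:1209.2836.

\bibitem{BLLM}
M.~Bauer, A.~Le~Brigant, Y.~Lu, and C.~Maor.
The $L^p$-Fisher--Rao metric and Amari--\v{C}encov $\alpha$-connections.
\emph{Calc. Var. Partial Differential Equations} 63 (2024). arXiv:2306.14533.

\bibitem{BLeM}
M.~Bauer, A.~Le~Brigant, and C.~Maor.
A Riemannian viewpoint on the Amari--\v{C}encov $\alpha$-connections and Proudman--Johnson equations.
arXiv:2508.00371, 2025.

\bibitem{BLM}
M.~Bauer, Y.~Lu, and C.~Maor.
A geometric view on the generalized Proudman--Johnson and $r$-Hunter--Saxton equations.
\emph{J. Nonlinear Sci.} 32 (2022), article 17, with a Correction in the same journal.
Theorem numbers refer to the corrected arXiv version.

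\bibitem{CDP}
C.~J. Cotter, J.~Deasy, and T.~Pryer.
The $r$-Hunter--Saxton equation, smooth and singular solutions and their approximation.
\emph{Nonlinearity} 33 (2020). arXiv:1911.09619.

\bibitem{GP}
P.~Gibilisco and G.~Pistone.
Connections on non-parametric statistical manifolds by Orlicz space geometry.
\emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 1 (1998), 325--347.

\bibitem{HS}
J.~K. Hunter and R.~Saxton.
Dynamics of director fields.
\emph{SIAM J. Appl. Math.} 51 (1991), 1498--1521.

\bibitem{KM}
B.~Khesin and G.~Misio{\l}ek.
Euler equations on homogeneous spaces and Virasoro orbits.
\emph{Adv. Math.} 176 (2003), 116--144.

\bibitem{KMM}
B.~Khesin, G.~Misio{\l}ek, and K.~Modin.
Information geometry of diffeomorphism groups.
arXiv:2411.03265, 2024.

\bibitem{Len}
J.~Lenells.
The Hunter--Saxton equation describes the geodesic flow on a sphere.
\emph{J. Geom. Phys.} 57 (2007), 2049--2064.

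\bibitem{Lu}
Y.~Lu.
The $L^p$-geometry and its applications.
arXiv:2512.13051, 2025.

\bibitem{OZ}
H.~Okamoto and J.~Zhu.
Some similarity solutions of the Navier--Stokes equations and related topics.
\emph{Taiwanese J. Math.} 4 (2000), 65--103.

\bibitem{SS}
A.~Sarria and R.~Saxton.
Blow-up of solutions to the generalized inviscid Proudman--Johnson equation.
\emph{J. Math. Fluid Mech.} 15 (2013), 493--523.

\end{thebibliography}

\end{document}
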